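\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1}.}{\hfill$\square$\par\smallskip}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\var{\operatorname{var}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\dw{d_{\mathrm{W}}}
\newcommand\lip{\mathrm{Lip}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\one{\mathbf 1}
\newcommand\hX{\hat X}

\begin{document}

\title[Averaged variances, concentration and cut-off]
{Averaged variances, concentration of measure and cut-off for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
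\keywords{Markov chains, concentration of measure, supermarket model, cut-off}

\begin{abstract}
We prove a concentration inequality for Lipschitz functions of a Markov chain in which the local variances enter through their averages along the chain, and not through their largest values. It contains inequalities of Luczak as special cases and needs no uniform contraction. For the supermarket model it gives the right order of the exponent for deviations of every size. We also prove a Poincar\'e inequality for this model, up to a polynomially small error, and deduce Luczak's conjecture that the jump chain has a cut-off with window size $n$.
\end{abstract}

\maketitle

\section{Introduction}

Many random processes on large networks move by small local steps and quickly forget where they started. One then expects two further things: a reasonable function of the state should stay close to its mean, and the approach to equilibrium should be abrupt. Fast mixing is usually proved by coupling, so it is natural to ask how much more a coupling can deliver.

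Luczak~\cite{L} and Ollivier~\cite{O} showed that it delivers concentration of measure. By Theorem~4.1 of~\cite{L}, a bound $\alpha_i$ on the Wasserstein distance between the $i$-step laws from adjacent states gives normal concentration with variance $\sum_i\alpha_i^2$. Theorem~4.5 there is a version of Bernstein type, later improved by Barbour, Brightwell and Luczak~\cite{BBL}. These results take a supremum at each step, either over all states or over a set of good states. In the second case, the probability of ever leaving the good set must be added to the bound. Ollivier~\cite{O} and Paulin~\cite{P} can replace the one-step variance by its stationary mean, but only for chains that contract at a rate uniform over the state space. Neither approach is well suited to a queueing network, where a long queue is rare but remembers a perturbation for a long time.

Our first aim is to remove the supremum. Theorem~\ref{thm.main} allows the bound on the variance to depend on the state as well as on the number of steps remaining. If these bounds are Lipschitz, only their means appear in the normal part of the tail, and the leading constant is the best possible. The same inequality holds if they satisfy a drift condition instead.

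We illustrate this with the main example of~\cite{L}, the supermarket model with $n$ queues. In equilibrium, a 1-Lipschitz function deviates from its mean by $u$ with probability at most $2\exp(-u^2/(C(n+u)))$, for all $u$, and this is optimal up to constants. The bound in~\cite{L} has an additional term $2e^{-(\log n)^2/C}$, which takes over once $u$ exceeds a constant times $\sqrt n\log n$.

Our second aim is to go beyond Lipschitz functions. We prove a Poincar\'e inequality for all bounded functions of the supermarket process, with a constant independent of $n$ and a polynomially small error. Pedrotti and Salez~\cite{PS} recently showed that Poincar\'e inequalities for the laws at finite times bound the width of the mixing window. Using their idea, we prove Conjecture~3.3 of~\cite{L}: the jump chain of the supermarket model has a cut-off with window size $n$. To our knowledge this conjecture has remained open.

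\section{Notation and definitions}

Let $S$ be the vertex set of a connected, locally finite graph, with graph metric $\rho$. Let $(X_t)_{t\in\Z^+}$ be a Markov chain on $S$ whose transition matrix satisfies $P(x,y)=0$ when $\rho(x,y)>1$. We write $\P_x$, $\E_x$ and $\var_x$ when $X_0=x$, and $\|f\|_\lip$ for the Lipschitz constant of $f:S\to\R$. The total variation distance is denoted by $\dtv$. The Wasserstein distance is $\dw(\mu,\nu)=\sup_f|\mu(f)-\nu(f)|$, where the supremum is over 1-Lipschitz $f$. For $i\ge0$, put
\[
w_i(x,y)=\dw(\delta_xP^i,\delta_yP^i),\qquad
\sigma_i^2(x)=\sup_{\|f\|_\lip\le1}\var_x\big[(P^if)(X_1)\big].
\]
We call $\sigma_i^2$ the {\em local variance} at lag $i$. Clearly
\begin{equation}\label{eq.sigma}
\sigma_i^2(x)\le\sum_yP(x,y)\,w_i(x,y)^2 .
\end{equation}

Given a sequence of chains, let $\Delta_n(t)$ be the largest total variation distance from equilibrium at time $t$, over a specified set of initial states. There is a {\em cut-off} at $t_n$ with {\em window size} $w_n$ if $w_n=o(t_n)$ and
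\[
\lim_{\gamma\to\infty}\liminf_{n\to\infty}\Delta_n(t_n-\gamma w_n)=1,\qquad
\lim_{\gamma\to\infty}\limsup_{n\to\infty}\Delta_n(t_n+\gamma w_n)=0 .
\]
In discrete time, times are rounded down.

\section{The supermarket model}\label{sec.super}

\subsection{The model and its coupling}

There are $n$ queues, and customers arrive in a Poisson process of rate $\lambda n$. Each customer draws a list of $d$ queues uniformly with replacement, and joins the first shortest queue on the list. Each queue has its own Poisson process of {\em potential departures}, of rate~1, which are ignored when it is empty. The parameters $0<\lambda<1$ and $d\ge1$ are fixed. The letter $C$ denotes constants that depend only on fixed parameters and may change from line to line.

Here $S=(\Z^+)^n$ and $\rho$ is the $\ell_1$ distance. Let $e_j$ be the $j$th unit vector, $|x|$ the number of customers in state $x$, and $z_k=z_k(x)$ the proportion of queues of length at least $k$. By symmetry, queue $j$ receives customers at rate
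\begin{equation}\label{eq.rates}
q_j(x)=H(z_{x_j},z_{x_j+1}),\qquad H(\alpha,\beta)=\lambda\sum_{l=0}^{d-1}\alpha^l\beta^{d-1-l}.
\end{equation}
Thus $\lambda z_{x_j}^{d-1}\le q_j(x)\le\lambda dz_{x_j}^{d-1}$.

For this model $(X_t)$ denotes the continuous-time process, and $\cA$ its generator. The {\em jump chain} $(\hX_m)$ takes one step for each arrival or potential departure. Its transition matrix is $P=I+\cA/R$, where $R=(1+\lambda)n$. Both chains are ergodic, with the same stationary law $\pi$. Balancing the upward and downward jumps of $\sum_j(x_j-k)^+$ gives $\pi(z_{k+1})=\lambda\pi(z_k^d)$, and so
\begin{equation}\label{eq.tail}
\pi(z_k)\le\lambda^k .
\end{equation}

For $c>0$, let
\[
S_c=\{x\in S:\ |x|\le cn,\ \|x\|_\infty\le c\log n\}.
\]
Theorem~1.1 of Luczak and McDiarmid~\cite{LM} gives $\eta>0$ such that the law of $X_t$ is within $ne^{-\eta t}+2e^{-\eta n}$ of $\pi$ in total variation whenever $|X_0|\le cn$ and $\|X_0\|_\infty\le\eta t$. Hence for each $A>0$ there is a constant $K$ such that, for large $n$,
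\begin{equation}\label{eq.mix}
\dtv(\P_x(X_t\in\cdot),\pi)\le n^{-A}\qquad(x\in S_c,\ t\ge K\log n).
\end{equation}

We shall use the coupling from~\cite{LM}, in which two copies share all lists and potential departures. Suppose that the upper copy is in state $x$ and the lower one in state $x-e_i$. We say that queue $i$ is {\em marked}, and call $x_i$ the {\em level} of the mark. A potential departure from queue $i$ lowers the level by~1, and the copies coalesce when the level reaches~0. If a customer joins $j\ne i$ in the lower copy, then she also joins $j$ in the upper copy. If she joins $i$ in the lower copy and $j\ne i$ in the upper one, then the mark {\em moves} to $j$. This happens at rate
\[
q_{ij}(x)=q_j(x)-q_j(x-e_i),
\]
which is zero unless $d\ge2$ and $x_j\in\{x_i-1,x_i\}$. So the copies remain adjacent until they coalesce.

The level can rise only by~1, and only when the list contains $i$ and no shorter queue. It therefore rises at rate at most $\lambda dz_{x_i}^{d-1}$. Also, \eqref{eq.rates} gives $q_{ij}(x)\le Cz_{x_j}^{d-2}/n$, whence
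\begin{equation}\label{eq.spread}
\sum_{j\ne i}\frac{q_{ij}(x)^2}{q_j(x)}\le\frac C{n^2}\sum_{j:\,x_j\in\{x_i-1,x_i\}}\frac1{z_{x_j}}\le\frac Cn .
\end{equation}

Let $p_t(x,i)$ be the probability that the copies have not coalesced by time $t$, and let $\hat p_m(x,i)$ be the same probability after $m$ steps of the jump chain. Both are taken to be 0 if $x_i=0$. The coupling preserves the co-ordinatewise order and does not increase $\rho$. Comparing with an empty start, and that with a stationary one, we get from~\eqref{eq.tail}
\begin{equation}\label{eq.mean}
\E_x|\hX_m|\le|x|+\lambda n/(1-\lambda).
\end{equation}

\subsection{Concentration and cut-off}

For 1-Lipschitz $f$, the bound on $\pi(|f-\pi(f)|\ge u)$ in~\cite{LM} is $ne^{-u/(C\sqrt n)}$. That in~\cite{L} is $2e^{-u^2/(C(n+u))}+2e^{-(\log n)^2/C}$. The next result gives the true order of the exponent.

\begin{theorem}\label{thm.conc}
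There is a constant $C=C(\lambda,d)$ such that, for all $n$, $x\in S$, $m\ge0$, $u>0$ and all 1-Lipschitz $f$,
\begin{align}
\P_x\big(|f(\hX_m)-\E_xf(\hX_m)|\ge u\big)&\le2\exp\Big(-\frac{u^2}{C(n+|x|+u)}\Big),\label{eq.conc1}\\
\pi\big(|f-\pi(f)|\ge u\big)&\le2\exp\Big(-\frac{u^2}{C(n+u)}\Big).\label{eq.conc2}
\end{align}
For $f(x)=|x|$, the left side of~\eqref{eq.conc2} is at least $C^{-1}\exp(-Cu^2/(n+u))$.
\end{theorem}

For $g:S\to\R$, put $\nabla_jg(x)=|g(x)-g(x-e_j)|$ if $x_j\ge1$, and $\nabla_jg(x)=0$ otherwise. Let $a=\lambda$ if $d=1$, and $a=0$ if $d\ge2$. Put
\[
h=c\log n,\qquad t_*=h/(1-a).
\]
Roughly, $t_*$ is the time that a queue of length $h$ takes to drain.

\begin{theorem}\label{thm.poinc}
Let $c,\eps,A>0$. There is a constant $C$ such that, for all large $n$, all $x\in S_c$, all $t\ge(1+\eps)t_*$ and all $g:S\to[0,1]$,
\begin{equation}\label{eq.poinc}
\var_xg(X_t)\le C\,\E_x\sum_{j=1}^n\big(\nabla_jg(X_t)\big)^2+n^{-A}.
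\end{equation}
The same inequality holds when $X_t$ has law $\pi$.
\end{theorem}

Let $\Delta_n$ and $\hat\Delta_n$ be the worst-case distances from equilibrium, over initial states in $S_c$, for $(X_t)$ and $(\hX_m)$ respectively. The statement about $\hat\Delta_n$ below is Conjecture~3.3 of~\cite{L}.

\begin{theorem}\label{thm.cutoff}
For all $0<\lambda<1$, $d\ge1$ and $c>0$, there are times $T_n=\Theta(\log n)$ such that $\Delta_n$ has a cut-off at $T_n$ with window size $1$, and $\hat\Delta_n$ has a cut-off at $RT_n$ with window size $n$.
\end{theorem}

These theorems are proved in Sections~\ref{sec.conc}, \ref{sec.poinc} and~\ref{sec.cutoff} respectively.

\section{Bounded differences with averaged variances}\label{sec.conc}

We return to the general setting. The set $S_0$ below is included for comparison with~\cite{L}; in our application it is the whole of $S$.

\begin{theorem}\label{thm.main}
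Let $S_0\subseteq S$, $x_0\in S$ and $t\ge1$. Let $V_0,\dots,V_{t-1}:S\to[0,\infty)$ and $b\ge0$ satisfy one of the following two conditions.
\begin{enumerate}
\item[(a)] $b=0$, and $w_i(x,y)^2\le V_i(x)$ whenever $i<t$, $x\in S_0$ and $P(x,y)>0$.
\item[(b)] $\sigma_i^2(x)\le V_i(x)$ and $\dw(\delta_yP^i,\delta_xP^{i+1})\le b$ whenever $i<t$, $x\in S_0$ and $P(x,y)>0$.
\end{enumerate}
Let $v,L>0$ satisfy one of the following two conditions.
\begin{enumerate}
\item[(i)] $\sum_{i<t}\|V_i\|_\lip\le L$, and $\sum_{i<s}\E_{x_0}V_i(X_{s-1-i})\le v$ for all $s\le t$.
\item[(ii)] There are functions $G_0,\dots,G_t:S\to[0,\infty)$ and constants $c_i$ such that $G_t(x_0)+\sum_{i<t}c_i\le v$ and, for $i<t$ and $x\in S_0$,
\[
L^2\log\big(Pe^{G_i/L^2}\big)(x)+V_i(x)\le G_{i+1}(x)+c_i .
\]
\end{enumerate}
Let $\Omega_t=\{X_s\in S_0\text{ for }0\le s<t\}$. Then, for all $u>0$ and all 1-Lipschitz~$f$,
\begin{equation}\label{eq.main}
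\P_{x_0}\big(\{|f(X_t)-\E_{x_0}f(X_t)|\ge u\}\cap\Omega_t\big)\le2\exp\Big(-\frac{u^2}{2v+2(L+b/3)u}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.main}
Suppose that {\rm(a)} or {\rm(b)} holds for all $i\ge0$, with $S_0=S$. Let $\pi$ be a stationary law such that $\dw(\delta_{x_0}P^t,\pi)\to0$ for some $x_0$. If $\sum_i\pi(V_i)\le v$ and $\sum_i\|V_i\|_\lip\le L$, then, for all $u>0$ and all 1-Lipschitz $f$,
\[
\pi\big(|f-\pi(f)|\ge u\big)\le2\exp\Big(-\frac{u^2}{2v+2(L+b/3)u}\Big).
\]
\end{corollary}

If the $V_i$ are constants, we may let $L\to0$. Then (a), with $V_i=\alpha_i^2$, gives both parts of Theorem~4.1 of~\cite{L}. (The sum of the $\alpha_i^2$ is printed there over $1\le i\le t$, but the proof gives $0\le i<t$, with $\alpha_0=1$.) Similarly (b) gives Theorem~4.5 of~\cite{L}, with $2v$ in place of $4v$. Under (ii), our proof uses the bounds on $P^if$ only for the given function $f$, so it also covers Theorem~2.1 of~\cite{BBL}.

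Next suppose that $w_i(x,y)\le\alpha_i$ for all adjacent $x,y$, and that $\sigma_0^2\le V$ with $V$ Lipschitz. We can take $V_i=\alpha_i^2V$ in the corollary, so that $v=\pi(V)\sum_i\alpha_i^2$. In the present setting, this sharpens the normal part of Theorem~33 of~\cite{O} and of its multi-step extension in~\cite{P}. Both of those results need $\alpha_i<1$ for some $i$, while Theorem~\ref{thm.main} does not. Simple random walk on $\Z$ shows that the coefficient of $v$ in~\eqref{eq.main} cannot be reduced.

The idea for (i) is that the accumulated variance is itself a sum of Lipschitz functions of the chain, so the inequality being proved can be applied to it. The use of a Lipschitz bound on the variance goes back to~\cite{O}. Up to constants, case (ii) could also be deduced from Theorem~3.15 of McDiarmid~\cite{M}; its advantage is that it can be checked on infinite state spaces.

We need the lemmas of Hoeffding and Bernstein (see~\cite{M}). Let $\xi$ have mean zero, and let $\zeta\ge0$. If $\xi$ lies in an interval of length $2\alpha$, then $\E e^{\zeta\xi}\le e^{\zeta^2\alpha^2/2}$. If $\xi\le b$ and $b\zeta<3$, then $\E e^{\zeta\xi}\le e^{\varphi\var\xi}$, where
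\[
\varphi=\frac{\zeta^2}{2(1-b\zeta/3)} .
\]

\begin{proofof}{Theorem~\ref{thm.main}}
Write $\E$ for $\E_{x_0}$. Given $u$, put
\[
\zeta=\frac u{v+Lu+bu/3},\qquad\alpha=\frac{L\varphi}\zeta,\qquad\theta=(1-\alpha)\zeta=\zeta-L\varphi .
\]
Then $\varphi(v+Lu)=\zeta u/2$, so that $0<\alpha\le1/2$. Also $\theta L\le1$. For $s\le t$, let
\[
M_s(f)=f(X_s)-\E f(X_s),\qquad Q_s=\sum_{i<s}V_i(X_{s-1-i}).
\]
Now $M_s(f)$ is the sum over $i<s$ of the martingale differences
\[
(P^if)(X_{s-i})-(P^{i+1}f)(X_{s-1-i}).
\]
Applying Hoeffding's lemma to each of them in case (a), or Bernstein's in case (b), we obtain
\[
\E\big[e^{\zeta M_s(f)-\varphi Q_s}\one_{\Omega_s}\big]\le1
\]
for every 1-Lipschitz $f$. Since $\theta M_s=(1-\alpha)(\zeta M_s-\varphi Q_s)+\alpha\theta Q_s/L$, H\"older's inequality gives
\begin{equation}\label{eq.holder}
\E\big[e^{\theta M_s(f)}\one_{\Omega_s}\big]\le\Big(\E\big[e^{\theta Q_s/L}\one_{\Omega_s}\big]\Big)^\alpha .
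\end{equation}
Let $\Lambda_s$ be the supremum, over 1-Lipschitz $f$, of the positive part of the logarithm of the left side. We claim that $\Lambda_t\le\varphi v$.

Suppose that (i) holds, and put $L_i=\|V_i\|_\lip$. Then
\[
\frac{\theta Q_s}L=\frac{\theta\E Q_s}L+\sum_{i<s:\,L_i>0}\frac{L_i}L\,\theta M_{s-1-i}(V_i/L_i).
\]
The weights $L_i/L$ add up to at most 1, and $\Omega_s\subseteq\Omega_{s-1-i}$. So~\eqref{eq.holder} and another use of H\"older's inequality give
\begin{equation}\label{eq.rec}
\Lambda_s\le\alpha\Big(\frac{\theta\E Q_s}L+\sum_{i<s}\frac{L_i}L\Lambda_{s-1-i}\Big).
\end{equation}
We have $\Lambda_0=0$, $\E Q_s\le v$ and $\alpha\theta/L=(1-\alpha)\varphi$. The claim follows by induction on $s$.

Suppose instead that (ii) holds. Then
\[
\exp\Big(L^{-2}\Big[G_{t-s}(X_s)+\sum_{r<s}\big(V_{t-1-r}(X_r)-c_{t-1-r}\big)\Big]\Big)\one_{\Omega_s},\qquad0\le s\le t,
\]
is a supermartingale, so $\E[e^{Q_t/L^2}\one_{\Omega_t}]\le e^{v/L^2}$. As $\theta L\le1$, Jensen's inequality and~\eqref{eq.holder} give $\Lambda_t\le\alpha\theta v/L\le\varphi v$.

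In either case, by Markov's inequality,
\[
\P_{x_0}(\{M_t(f)\ge u\}\cap\Omega_t)\le e^{-\theta u+\varphi v}=e^{-\zeta u+\varphi(v+Lu)}=e^{-\zeta u/2}.
\]
The same bound holds for $-f$, which proves~\eqref{eq.main}.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor.main}}
Inequality~\eqref{eq.rec} holds for all $s$. Moreover
\[
\E Q_s\le v+\sum_{i<s}L_i\,\dw(\delta_{x_0}P^{s-1-i},\pi),
\]
and the right side is bounded and tends to $v$. Hence~\eqref{eq.rec} shows first that $(\Lambda_s)$ is bounded, and then that $\limsup_s\Lambda_s\le\varphi v$. By Fatou's lemma, $\pi(e^{\theta(f-\pi(f))})\le e^{\varphi v}$, and we finish as before.
\end{proofof}

\medskip

We now apply Theorem~\ref{thm.main} to the supermarket model. Fix $\theta\in(0,1]$ such that $e^{-\theta}-\lambda e^{2\theta}\ge2\gamma_0$, where $\gamma_0=(1-\lambda)/4$. For a constant $\kappa\in(0,\gamma_0/2]$, to be chosen in the next lemma, let
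\begin{gather*}
\chi(y)=\min\{1,e^{\theta y}\},\qquad U_t(x)=\sum_j\chi(x_j-\kappa t),\\
G_t(x)=\sum_j\sum_{k=1}^{x_j}\chi(k-\kappa t).
\end{gather*}
Thus $U_t$ is a smoothed count of the queues longer than $\kappa t$, and $0\le G_t(x)\le|x|$.

\begin{lemma}\label{lem.surv}
If $\kappa$ is small enough then, for all $x\in S$ and $t\ge0$,
\begin{equation}\label{eq.surv}
\sum_i\big(p_t(x,i)+q_i(x)\,p_t(x+e_i,i)\big)\le CU_t(x).
\end{equation}
For $t=m/R$, the same bound holds with $\hat p_m$ in place of $p_t$.
\end{lemma}

\begin{proof}
Choose an integer $k_1\ge1$ and $\delta>0$ such that $d\lambda^{k_1}\le\gamma_0$ and $d\delta/(1-\lambda)\le\gamma_0$. Let $I$ be a fixed set of at least $(1-\delta)n$ queues. For the marked process, define
\[
\Psi(x,i)=\sum_{k=1}^{x_i}(2d)^{(k_1-k)^+}+\frac dn\sum_{k=0}^{k_1-1}\lambda^{k_1-1-k}\sum_{j\in I}(x_j-k)^+ .
\]
The level falls at rate 1 and rises at rate at most $\lambda dz_{x_i}^{d-1}$. So the drift of the first term is at most $-1$ if $1\le x_i<k_1$, and at most $\lambda-1+dz_{k_1}$ if $x_i\ge k_1$. The sum $\sum_{j\in I}(x_j-k)^+$ rises at rate at most $\lambda nz_k$ and falls at rate at least $n(z_{k+1}-\delta)$. So the drift of the second term is at most
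\[
d\sum_{k=0}^{k_1-1}\lambda^{k_1-1-k}(\lambda z_k-z_{k+1}+\delta)\le2\gamma_0-dz_{k_1}.
\]
Hence $\Psi$ has drift at most $-2\gamma_0$ until coalescence.

The first term makes bounded jumps at total rate at most $d+1$. The second makes jumps of size $O(1/n)$ at total rate at most $R$. Therefore, for some constant $\gamma>0$, the drift of $e^{\gamma\Psi}$ is at most $-\gamma\gamma_0e^{\gamma\Psi}$ until coalescence. Since $\Psi\ge0$, it follows that
\[
p_t(x,i)\le e^{\gamma\Psi(x,i)-\gamma\gamma_0t}.
\]
The same bound holds for $\hat p_m$ with $t=m/R$, because $(1-\gamma\gamma_0/R)^m\le e^{-\gamma\gamma_0t}$.

Suppose that $x_i\le\kappa t$ and that at most $\delta n$ queues are longer than $\kappa t$. Let $I$ be the set of queues of length at most $\kappa t$. Then $\Psi(x,i)\le C+C\kappa t$, and so $p_t(x,i)\le Ce^{-\theta\kappa t}$ if $\kappa$ is small enough. In all other cases, $\chi(x_i-\kappa t)=1$ or $U_t(x)>\delta n$. Thus we always have
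\[
p_t(x,i)\le C\big(\chi(x_i-\kappa t)+U_t(x)/n\big),
\]
and likewise for $\hat p_m$. Now sum over $i$, using $q_i\le d$ and $\chi(y+1)\le e^\theta\chi(y)$.
\end{proof}

\begin{lemma}\label{lem.drift}
For all $t\ge0$,
\begin{equation}\label{eq.drift}
e^{-\theta G_t}\cA e^{\theta G_t}\le-2\theta\gamma_0U_t+\theta ne^{-\theta\kappa t}.
\end{equation}
Also $-\partial_tG_t\le\gamma_0U_t$ for almost all $t$. Consequently, for all $x$ and $t$,
\begin{equation}\label{eq.expmom}
\E_x\exp\Big(\theta\gamma_0\int_0^tU_{t-s}(X_s)\,ds\Big)\le e^{\theta|x|+n/\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The queue that a customer joins is no longer than the first queue on her list, which is uniformly distributed. So arrivals contribute at most
\[
\lambda\sum_j\big(e^{\theta\chi(x_j+1-\kappa t)}-1\big)\le\lambda\theta e^{2\theta}U_t(x)
\]
to the left side of~\eqref{eq.drift}. Departures contribute
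\[
\sum_{j:\,x_j\ge1}\big(e^{-\theta\chi(x_j-\kappa t)}-1\big)\le-\theta e^{-\theta}U_t(x)+\theta ne^{-\theta\kappa t}.
\]
This proves~\eqref{eq.drift}. Summing a geometric series gives
\[
-\partial_tG_t\le\frac{\kappa\theta}{1-e^{-\theta}}U_t\le2\kappa U_t\le\gamma_0U_t .
\]
Hence
\[
\exp\Big(\theta G_{t-s}(X_s)+\theta\int_0^s\big(\gamma_0U_{t-r}(X_r)-ne^{-\theta\kappa(t-r)}\big)\,dr\Big),\qquad0\le s\le t,
\]
is a supermartingale, and~\eqref{eq.expmom} follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.conc}}
The coupling gives $w_i(x,x-e_j)\le\hat p_i(x,j)\le1$. By~\eqref{eq.sigma} and Lemma~\ref{lem.surv}, condition (b) holds with $S_0=S$, $b=2$ and $V_i=C_1U_{i/R}/R$, for some constant $C_1$. Recall that $P=I+\cA/R$, and note that $U_t$ is non-increasing in $t$. Lemma~\ref{lem.drift} therefore gives
\[
\frac1\theta\log Pe^{\theta G_{i/R}}+\frac{\gamma_0}RU_{i/R}\le G_{(i+1)/R}+\frac nRe^{-\theta\kappa i/R}.
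\]
Multiplying by $C_1/\gamma_0$, we obtain condition (ii) with $L^2=C_1/(\gamma_0\theta)$ and $v=C(n+|x|)$. This proves~\eqref{eq.conc1}. Now start from the empty state and let $m\to\infty$. By~\eqref{eq.mean} and~\eqref{eq.conc1}, the variables $f(\hX_m)$ are uniformly integrable, so we get~\eqref{eq.conc2}.

For the lower bound, let $f(x)=|x|$. Suppose first that $C_2\sqrt n\le u\le C_2n$, where $C_2$ is a large constant. Start from $\pi$ and run the process for unit time with arrival rate $\lambda n+6u$; call the resulting law $\mathbb Q$. Insert the extra arrivals one at a time and use the coupling. Each of them raises $|X_1|$ by 0 or 1. It does so by 1 with probability at least $e^{-1}$, since the level of the mark falls at rate~1. So under $\mathbb Q$ the mean of $|X_1|$ is at least $\pi(f)+2u$.

Given $X_0$, the martingale of conditional means of $|X_1|$ makes jumps of size at most 1, at rate at most $R+6u$. Its initial value is a 1-Lipschitz function of $X_0$. By~\eqref{eq.conc2}, the variance of $|X_1|$ under $\mathbb Q$ is thus at most $R+6u+Cn\le u^2/2$. Hence $\mathbb Q(|X_1|\ge\pi(f)+u)\ge1/2$. The density of $\mathbb Q$ with respect to the law of the stationary process has second moment $e^{36u^2/(\lambda n)}$. By the Cauchy--Schwarz inequality,
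\[
\pi\big(f\ge\pi(f)+u\big)\ge\tfrac14e^{-36u^2/(\lambda n)}.
\]
Smaller $u$ are covered by monotonicity. For larger $u$, use the inequality $\pi(f=k+1)\ge\lambda\pi(f=k)$, which comes from balancing the flows between these two sets.
\end{proofof}

\section{A Poincar\'e inequality}\label{sec.poinc}

To prove Theorem~\ref{thm.poinc}, we bound the variance using the coupling and split the bound into two parts. In the first, the mark never moves, and the problem reduces to one about a single queue. In the second, the mark does move, and~\eqref{eq.spread} gains a factor of $n$.

Define $\eps'$ by $(1+\eps')^2=1+\eps$, and let $s_0=(1+\eps')t_*$. The sum in~\eqref{eq.poinc} is at most $n$. So by~\eqref{eq.mix} it suffices to treat $x\in S_c$ and
\[
(1+\eps')s_0\le t\le K\log n,
\]
where $K$ is an arbitrary constant; later times and the stationary case then follow.

We write $\alpha\preceq\beta$ if for every $A'$ there is a constant $C$ such that $\alpha\le C\beta+n^{-A'}$ for all large $n$, uniformly in all variables present. This relation is transitive. For non-negative quantities, it survives squaring, multiplication by $n^{O(1)}$, and integration against measures of mass $n^{O(1)}$.

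We begin with a single queue. For $G:\Z^+\to\R$, write $\nabla G(k)=G(k)-G(k-1)$, with $\nabla G(0)=0$.

\begin{lemma}\label{lem.single}
There is $\delta>0$ such that, for each $k_0$, there are constants $C_0$ and $h_0$ with the following property. Let $(\xi_s)$ be a birth and death chain on $\Z^+$ with death rate $1$ in positive states. Let its birth rates $\beta_k(s)$ be piecewise constant in $s$ and non-increasing in $k$, with $\beta_k\le d$ for all $k$ and $\beta_k\le a+\delta$ for $k\ge k_0$. If $h\ge h_0$, $\xi_0\le h$ and $s\ge(1+\eps')h/(1-a)$, then
\[
\var G(\xi_s)\le C_0\E\big(\nabla G(\xi_s)\big)^2
\]
for every non-decreasing Lipschitz function $G$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/2)$ so that
\[
1-\delta-\frac{a+\delta}{1-\delta}>\frac{1-a}{1+\eps'} .
\]
Let $\bar\beta_k=d$ for $k<k_0$, and $\bar\beta_k=a+\delta$ for $k\ge k_0$. Let $(\Xi_s)$ be the walk on $\{-1,0,1,\dots\}$, absorbed at $-1$, which steps up at rate $1-\delta$ and steps down from $k$ at rate $\bar\beta_k/(1-\delta)$. Put $\eta_k(s)=\delta\P(\Xi_s\ge h\mid\Xi_0=k)$. Then $\eta_{-1}=0$, $\eta_k$ is non-decreasing in $k$, and
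\begin{equation}\label{eq.eta}
\dot\eta_k=(1-\delta)(\eta_{k+1}-\eta_k)-\frac{\bar\beta_k}{1-\delta}(\eta_k-\eta_{k-1})\qquad(k\ge0).
\end{equation}
With positive probability, the walk from 0 is never absorbed, and then its limiting speed exceeds $(1-a)/(1+\eps')$. So there are $\eta>0$ and $h_0$ such that $\eta_0(s)\ge\eta$ for $h$ and $s$ as in the statement.

For $k\ge-1$, let $T_k(s)=\P(\xi_s\ge k)$ and $F_k=(1-\eta_k)T_k-T_{k+1}$. Then $F_{-1}=0$, and $F_k(0)\ge0$ for all $k$. For $k\ge0$, the forward equations and the monotonicity of the birth rates give
\begin{align*}
\dot T_{k+1}&=\beta_k(T_k-T_{k+1})-(T_{k+1}-T_{k+2}),\\
\dot T_k&\ge\beta_k(T_{k-1}-T_k)-(T_k-T_{k+1}).
\end{align*}
We substitute
\begin{gather*}
T_{k-1}-T_k=\frac{F_{k-1}+\eta_{k-1}T_k}{1-\eta_{k-1}},\qquad T_k-T_{k+1}=F_k+\eta_kT_k,\\
T_{k+1}-T_{k+2}=F_{k+1}+\eta_{k+1}\big((1-\eta_k)T_k-F_k\big),
\end{gather*}
and find that
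\begin{align*}
\dot F_k\ge{}&T_k\Big[(1-\eta_k)(\eta_{k+1}-\eta_k)-\frac{\beta_k(\eta_k-\eta_{k-1})}{1-\eta_{k-1}}-\dot\eta_k\Big]\\
&+\frac{\beta_k(1-\eta_k)}{1-\eta_{k-1}}F_{k-1}+F_{k+1}-(1-\eta_k+\eta_{k+1}+\beta_k)F_k .
\end{align*}
The square bracket is non-negative, by~\eqref{eq.eta}. The coefficients in the last line are bounded, and those of $F_{k\pm1}$ are non-negative. Gronwall's lemma, applied to the supremum over $k$ of the negative part of $e^{(d+2)s}F_k(s)$, shows that $F_k(s)\ge0$ for all $k$ and $s$.

Thus $\P(\xi_s=k)\ge\eta T_k(s)$ for all $k\ge0$, when $h$ and $s$ are as in the statement. We finish with the usual proof of Hardy's inequality. Taking $G(0)=0$,
\[
\E G(\xi_s)^2=\sum_{k\ge1}T_k(s)\big(G(k)^2-G(k-1)^2\big)\le\frac2\eta\E\big[G(\xi_s)\nabla G(\xi_s)\big].
\]
The Cauchy--Schwarz inequality now gives the result with $C_0=4/\eta^2$.
\end{proof}

Next we decouple one queue from the rest. Fix $j$, and write a state as $(y,k)$, where $k$ is the length of queue $j$ and $y$ lists the other lengths. Let $\ell_l(y)$ be the number of entries of $y$ that are at least $l$. Put
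\[
\beta_k(y)=q_j(y,k)=H\Big(\frac{\ell_k+1}n,\frac{\ell_{k+1}}n\Big),\qquad q_i^\circ(y)=H\Big(\frac{\ell_{y_i}}n,\frac{\ell_{y_i+1}}n\Big)\quad(i\ne j).
\]
Note that $\beta_k(y)$ is non-increasing in $k$.

The {\em pinned process} is the upper copy in the coupling, started with the mark at $j$, and killed when the mark moves or the copies coalesce. In state $(y,k)$, its arrival rates are $\beta_k(y)$ at $j$ and $q_i(y,k-1)$ at $i\ne j$. It is killed when $k$ reaches 0. Since the total arrival rate is constant, it is also killed at rate
\[
\sum_{i\ne j}\big(q_i(y,k)-q_i(y,k-1)\big)=\beta_{k-1}(y)-\beta_k(y).
\]
For both $X$ and the pinned process, the {\em decoupled version} is obtained by changing the arrival rate at each $i\ne j$ to $q_i^\circ(y)$, and leaving all other rates as they are. We indicate it by a superscript $\circ$.

\begin{lemma}\label{lem.change}
Consider either process, from any initial state, over a time interval of length at most $K\log n$. If $F$ is a function of the path with values in $[0,1]$, then $\E F\preceq\E^\circ F$ and $\E^\circ F\preceq\E F$.
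\end{lemma}

\begin{proof}
If $d=1$, the two versions are the same, so let $d\ge2$. Let $\varrho_i$ be the ratio of the original arrival rate at $i$ to $q_i^\circ$. By~\eqref{eq.rates}, there is a constant $C_3$ such that $1\le\varrho_i\le1+C_3/\ell_{y_i}$, and both rates are at most $C\ell_{y_i}/n$. Sorting the entries of $y$ shows that $\sum_{i\ne j}1/\ell_{y_i}\le1+\log n$.

Let $Z$ be the density of the original law with respect to the decoupled one. For $p\ge2$, the exponential martingale for jump processes gives
\begin{align*}
\log\E^\circ Z^p&\le K\log n\,\sup\sum_{i\ne j}q_i^\circ\big(\varrho_i^p-1-p(\varrho_i-1)\big)\\
&\le Cp^2(1+C_3)^p\frac{(\log n)^2}n ,
\end{align*}
where the supremum is over states. Choose $p$ so that $(1+C_3)^p=\sqrt n$. Then $\E^\circ Z^p\le2$ for large $n$. By H\"older's inequality,
\[
\E F\le2(\E^\circ F)^{1-1/p}\le2n^{A'/p}\big(\E^\circ F+n^{-A'}\big).
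\]
As $n^{A'/p}$ is a constant, this proves the first relation. The second follows in the same way, with $1/\varrho_i$ in place of $\varrho_i$.
\end{proof}

Now fix $g$, $t$ and the initial state in $S_c$. For $s\le t$, start the coupling at time $s$ with the upper copy in state $x$ and the mark at $i$. Let $J_r$ be the marked queue at time $r$, and let $\tau$ be the time of coalescence. Define
\begin{align*}
\psi_i(s,x)&=\E\big[\nabla_{J_t}g(X_t);\ \tau>t\big],\\
\phi_i(s,x)&=\E\big[\nabla_ig(X_t);\ \tau>t\text{ and the mark never moves}\big],
\end{align*}
both being 0 if $x_i=0$. Let $\mu_i$ be Lebesgue measure plus a unit mass at each time when a customer joins queue $i$. Paths are right-continuous, so for bounded $F$
\begin{equation}\label{eq.comp}
\E\int_0^tF(s,X_s)\,\mu_i(ds)=\E\int_0^t\big(F(s,X_s)+q_i(X_s)F(s,X_s+e_i)\big)\,ds .
\end{equation}

\begin{lemma}\label{lem.stay}
There is a function $\omega:[0,t]\to[n^{-C},1]$ with $\int_0^t\omega(s)\,ds\le C$ such that, for all $j$,
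\[
\E\int_0^t\phi_j(s,X_s)^2\,\frac{\mu_j(ds)}{\omega(s)}\preceq\E\big(\nabla_jg(X_t)\big)^2 .
\]
\end{lemma}

\begin{proof}
Write $X_s=(Y_s,\xi_s)$. Under $\P^\circ$, the process $Y$ is Markov. Given $Y$, the process $\xi$ is a birth and death chain with birth rates $\beta_k(Y_s)$.

Let $M=c+1/(1-\lambda)$, and let $\mathcal E$ be the event that $|Y_s|\le Mn$ for all $s\le t$. By~\eqref{eq.mean}, \eqref{eq.conc1} and a union bound over the first $n^2$ steps of the jump chain, $\P(\mathcal E^c)\preceq0$. By Lemma~\ref{lem.change}, $\P^\circ(\mathcal E^c)\preceq0$ too. On $\mathcal E$ we have
\[
\beta_k(Y_s)\le\lambda d(M/k+1/n)^{d-1}.
\]
So, for large $n$, Lemma~\ref{lem.single} applies on $\mathcal E$ at all times in $[s_0,t]$, with a constant $k_0$. Take
\[
\omega(s)=\exp\Big(-\frac{t-\max\{s,s_0\}}{2C_0}\Big).
\]
Its integral is at most $2C_0+s_0e^{-\eps's_0/(2C_0)}\le C$.

Let $G(k)=\sum_{l=1}^k\nabla_jg(Y_t,l)$ and $G_s(k)=\E^\circ[G(\xi_t)\mid Y,\xi_s=k]$. Given $Y$, couple copies of $\xi$ from $k$ and $k-1$ so that they jump together whenever possible. When the upper one is at $l$, both go up at rate $\beta_l$, and they coalesce through a birth at rate $\beta_{l-1}-\beta_l$. Both go down at rate 1, except that they coalesce if $l=1$. These are the rates of the decoupled pinned process. (This is the usual intertwining for birth and death chains; see~\cite{CJ}.) Hence $0\le\nabla G_s\le1$, and the decoupled version of $\phi_j$ is
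\begin{equation}\label{eq.inter}
\phi_j^\circ(s,(y,k))=\E^\circ[\nabla G_s(k)\mid Y_s=y].
\end{equation}

Let $v(s)$ be the variance of $G_s(\xi_s)$ given $Y$, under $\P^\circ$. Since $G_s(\xi_s)$ is conditionally a martingale, $v(0)=0$ and
\[
v'(s)=\E^\circ\big[\nabla G_s(\xi_s)^2+\beta_{\xi_s}(Y_s)\nabla G_s(\xi_s+1)^2\,\big|\,Y\big]\le1+d .
\]
On $\mathcal E$, Lemma~\ref{lem.single} gives $v(s)\le C_0v'(s)$ for $s\ge s_0$, and therefore $v(s)\le e^{-(t-s)/C_0}v(t)$ for these $s$. Integrating by parts, and using the lemma once more at time $t$, we have on $\mathcal E$
\begin{equation}\label{eq.parts}
\begin{split}
\int_0^t\frac{v'(s)}{\omega(s)}\,ds&=v(t)+\frac1{2C_0}\int_{s_0}^t\frac{v(s)}{\omega(s)}\,ds\\
&\le2v(t)\le2C_0\E^\circ\big[(\nabla_jg(X_t))^2\mid Y\big].
\end{split}
\end{equation}

Lemma~\ref{lem.change} for the pinned process gives $\phi_j\preceq\phi_j^\circ$. The function $\nabla G_s$ depends only on the path of $Y$ from time $s$ onwards. Under $\P^\circ$, this path is independent of $\xi_s$ given $Y_s$. So Lemma~\ref{lem.change} for $X$, together with~\eqref{eq.inter} and Jensen's inequality, yields
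\[
\E\big[\phi_j(s,X_s)^2+q_j(X_s)\phi_j(s,X_s+e_j)^2\big]\preceq\E^\circ v'(s).
\]
Divide by $\omega(s)$ and integrate. By~\eqref{eq.comp}, \eqref{eq.parts} and the bound on $\P^\circ(\mathcal E^c)$, the left side in the lemma is $\preceq\E^\circ(\nabla_jg(X_t))^2$. A last use of Lemma~\ref{lem.change} completes the proof.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.poinc}}
Let $g_s(x)=\E[g(X_t)\mid X_s=x]$. The variance of $g(X_t)$ is the expected quadratic variation of the martingale $g_s(X_s)$, and the coupling gives $\nabla_ig_s(x)\le\psi_i(s,x)$. By~\eqref{eq.comp},
\begin{equation}\label{eq.split}
\begin{split}
\var g(X_t)\le{}&2\E\sum_i\int_0^t\phi_i(s,X_s)^2\,\mu_i(ds)\\
&+2\E\sum_i\int_0^t(\psi_i-\phi_i)(s,X_s)^2\,\mu_i(ds).
\end{split}
\end{equation}
Lemma~\ref{lem.stay} deals with the first term, since $\omega\le1$.

For the second term, we decompose according to the {\em last} move of the mark. With the coupling started from $(x,i)$ at time $s$,
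\[
(\psi_i-\phi_i)(s,x)=\int_s^t\E\Big[\sum_{j\ne J_r}q_{J_rj}(X_r)\,\phi_j(r,X_r+e_j);\ \tau>r\Big]\,dr .
\]
Put
\[
B_r=\sum_jq_j(X_r)\,\phi_j(r,X_r+e_j)^2\le n .
\]
By~\eqref{eq.spread} and the Cauchy--Schwarz inequality, the sum inside the expectation is at most $(CB_r/n)^{1/2}$. Apply the Cauchy--Schwarz inequality to the expectation, and then to the integral, using $\int\omega\le C$. This gives
\[
(\psi_i-\phi_i)(s,x)^2\le\frac Cn\int_s^tp_{r-s}(x,i)\,\E[B_r\mid X_s=x]\,\frac{dr}{\omega(r)} .
\]
By the strong Markov property, the second term in~\eqref{eq.split} is thus at most
\begin{equation}\label{eq.jump}
C\int_0^t\E[W_rB_r]\,\frac{dr}{\omega(r)},\qquad\text{where }W_r=\frac1n\sum_i\int_0^rp_{r-s}(X_s,i)\,\mu_i(ds).
\end{equation}

Write $nW_r=I_0+I_1$, where $I_0$ comes from Lebesgue measure and $I_1$ from the arrivals. Let $\tilde I_1$ be the compensator of $I_1$. By Lemma~\ref{lem.surv},
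\[
I_0+\tilde I_1\le C\int_0^rU_{r-s}(X_s)\,ds .
\]
Each arrival adds at most 1 to $I_1$, so $\E e^{\gamma I_1-2\gamma\tilde I_1}\le1$ for $0<\gamma\le1$. If $\gamma$ is a small enough constant, the Cauchy--Schwarz inequality and~\eqref{eq.expmom} give
\[
\E e^{\gamma nW_r/2}\le\big(\E e^{\gamma I_0+2\gamma\tilde I_1}\big)^{1/2}\le e^{Cn}.
\]
Hence $\E(W_r-C)^+\le e^{-n}$ for a suitable $C$, and so $\E[W_rB_r]\preceq\E B_r$. Finally, by~\eqref{eq.comp} and Lemma~\ref{lem.stay},
\[
\int_0^t\E B_r\,\frac{dr}{\omega(r)}\preceq\E\sum_j\big(\nabla_jg(X_t)\big)^2 .
\]
With~\eqref{eq.split} and~\eqref{eq.jump}, this proves the theorem.
\end{proofof}

\section{Cut-off}\label{sec.cutoff}

Let $\nu_t$ be the law of $X_t$ from a state $x\in S_c$, and let $\Delta^x(t)=\dtv(\nu_t,\pi)$. The next lemma is a variant of Theorem~1 of Pedrotti and Salez~\cite{PS}. We give a proof, because our inequality has an error term and applies only to bounded functions.

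\begin{lemma}\label{lem.window}
For all $\eps>0$ and $\delta\in(0,1/2)$, there is a constant $w$ such that the following holds for large $n$. If $x\in S_c$, $t\ge(1+\eps)t_*$ and $\Delta^x(t)\le1-\delta$, then $\Delta^x(t+w)\le\delta$.
\end{lemma}

\begin{proof}
Let $g_t=\nu_t/(\nu_t+\pi)$, which takes values in $[0,1]$, and let
\[
D(t)=\sum_y\frac{\nu_t(y)\pi(y)}{\nu_t(y)+\pi(y)}=\pi(g_t)=1-\nu_t(g_t).
\]
Then $D\ge(1-\Delta^x)/2$. Also, by the Cauchy--Schwarz inequality,
\[
1-2D=\sum_y\frac{(\nu_t(y)-\pi(y))^2}{2(\nu_t(y)+\pi(y))}\ge(\Delta^x)^2 .
\]
Differentiating, and using $\pi\cA=0$, we get
\begin{align*}
D'(t)&=\nu_t\big(\cA(1-g_t)^2\big)+\pi\big(\cA g_t^2\big)\\
&=\sum_{y\ne y'}(\nu_t(y)+\pi(y))\,\cA(y,y')\,\big(g_t(y')-g_t(y)\big)^2 .
\end{align*}
Keep only the departures, and apply Theorem~\ref{thm.poinc} to both $\nu_t$ and $\pi$. Since $(\nu_t+\pi)(g_t^2)=1-D$, we obtain
\[
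CD'(t)\ge\var_{\nu_t}g_t+\var_\pi g_t-2/n=D(1-2D)-2/n .
\]
So $D'\ge\delta^3/(4C)$ for as long as $\delta\le\Delta^x\le1-\delta$. As $0\le D\le1/2$, this cannot last for longer than $2C/\delta^3$. The lemma follows, because $\Delta^x$ is non-increasing.
\end{proof}

\begin{lemma}\label{lem.lower}
If $\eps>0$ is small enough, then $\Delta_n((1+\eps)t_*)\to1$.
\end{lemma}

\begin{proof}
Let $n'=\lfloor n/\log n\rfloor$. Start with $n'$ queues of length $\lfloor h\rfloor$ and the rest empty; this state is in $S_c$. The lengths of these $n'$ queues are bounded below by independent walks on $\Z$, which start at $\lfloor h\rfloor$, step up at rate $a$ and step down at rate~1.

At time $(1+\eps)t_*$, each walk has mean $-\eps h+O(1)$. By Cram\'er's theorem, it is at least $\eps h$ with probability at least $e^{-C\eps^2h}=n^{-Cc\eps^2}$ for large $n$, where $C$ does not depend on $\eps\le1/2$. If $Cc\eps^2<1$, then with probability tending to 1 there are at least $\frac12n'n^{-Cc\eps^2}$ queues of length at least $\eps h$. Under $\pi$, the expected number of such queues is at most $n^{1-c\eps\log(1/\lambda)}$, by~\eqref{eq.tail}. This is of smaller order if $C\eps<\log(1/\lambda)$.
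\end{proof}

To pass to discrete time, we need the law of the jump chain to vary slowly. For chains with holding probabilities bounded away from zero, such a passage was made by Chen and Saloff-Coste~\cite{CS}. Here the holding probability may vanish, so we argue directly.

\begin{lemma}\label{lem.slow}
There is a constant $C$ such that, for all $x\in S_c$, $m\ge Cn$ and $g:S\to[0,1]$,
\[
|\E_xg(\hX_{m+1})-\E_xg(\hX_m)|\le C/\sqrt m .
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of the first $m+1$ steps that leave the state unchanged, and let $\bar N=\sum_{i=0}^mP(\hX_i,\hX_i)$. Deleting one such step from the path shows that
\begin{equation}\label{eq.null}
\E_x[Ng(\hX_{m+1})]=\E_x[\bar Ng(\hX_m)].
\end{equation}
In particular $\E_xN=\E_x\bar N$.

We have $N=|\hX_{m+1}|-|x|+\Sigma$, where $\Sigma$ is the number of potential departures minus the number of arrivals. This $\Sigma$ is a sum of $m+1$ independent signs, each of mean $(1-\lambda)/(1+\lambda)$. So $\E_xN\ge m/C$, and $\var_xN\le Cm$ by~\eqref{eq.conc1}. Since $N-\bar N$ is a sum of $m+1$ bounded martingale differences, $\var_x\bar N\le Cm$ as well. Replacing $N$ and $\bar N$ in~\eqref{eq.null} by their common mean therefore changes each side by at most $C\sqrt m$. Now divide by that mean.
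\end{proof}

\begin{proofof}{Theorem~\ref{thm.cutoff}}
Fix $\eps$ as in Lemma~\ref{lem.lower}, and let $T_n=\inf\{t:\Delta_n(t)\le1/2\}$. By that lemma and~\eqref{eq.mix}, we have $(1+\eps)t_*\le T_n\le K\log n$ for large $n$. Given $\delta$, take $w$ from Lemma~\ref{lem.window}. Then $\Delta_n(T_n+w)\le\delta$.

We also have $\Delta_n(T_n-w-1)\ge1-\delta$ for large $n$. If $T_n-w-1<(1+\eps)t_*$, this follows from Lemma~\ref{lem.lower}. Otherwise, if it failed, Lemma~\ref{lem.window} would give $\Delta_n(T_n-1)\le\delta<1/2$, contrary to the definition of $T_n$. This proves the result in continuous time.

The law of $X_t$ is that of the jump chain after a Poisson number of steps, with mean $Rt$. For $t=O(\log n)$, the standard deviation of this number is $o(n)$. Hence $\Delta_n(t)\le\hat\Delta_n(Rt-n)+o(1)$, which gives the lower bound required for $\hat\Delta_n$.

Suppose that the upper bound fails. Then, along a subsequence, there are $\delta>0$, states $x_n\in S_c$, sets $A_n\subseteq S$ and integers $m_n=O(n\log n)$ with $m_n/R-T_n\to\infty$ such that
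\[
F_n(m):=\P_{x_n}(\hX_m\in A_n)-\pi(A_n)
\]
satisfies $F_n(m_n)\ge\delta$. Consider the functions $y\mapsto F_n(m_n+\lfloor y\sqrt{m_n}\rfloor)$. By Lemma~\ref{lem.slow} and the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly to a bounded Lipschitz function $F$ on $\R$, with $F(0)\ge\delta$.

Fix $y\in\R$, and let $t=(m_n+y\sqrt{m_n})/R$. Then $t-T_n\to\infty$, so $\P_{x_n}(X_t\in A_n)-\pi(A_n)\to0$. By the central limit theorem for the Poisson distribution, the same quantity tends to $\E F(y+\mathcal N)$, where $\mathcal N$ is standard normal. Thus the convolution of $F$ with the normal density is identically zero. The Fourier transform of this density has no zeros, so by Wiener's theorem~\cite[Chapter~9]{Ru} its translates span a dense subspace of $L^1(\R)$. Hence $F=0$, a contradiction.
\end{proofof}

The proof also applies to a single initial state in $S_c$, provided that the distance from equilibrium at time $(1+\eps)t_*$ tends to 1. The empty state lies in every $S_c$, and it is shown in~\cite{LM} that its distance from equilibrium tends to 1 at a small enough multiple of $\log n$. Taking $c$ small, we see that the jump chain started from the empty state also has a cut-off with window size $n$.

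\section{Conclusions}

We have shown that, in concentration inequalities obtained by coupling, the largest local variance can be replaced by an average, under a Lipschitz or a drift condition. For the supermarket model, this determines the tails of Lipschitz functions up to constants in the exponent. The same estimate on the accumulated variance leads to a Poincar\'e inequality, and so to cut-off.

Our argument does not give an explicit formula for the cut-off time, and it would be interesting to find the limit of $T_n/\log n$, if it exists. We also do not know whether the error term in Theorem~\ref{thm.poinc} can be removed in equilibrium. Finally, the general questions at the end of~\cite{L}, on the relation between rapid mixing, concentration and cut-off for chains with local transitions, are not settled here.

\end{document}
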